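# The exact number of rounds in greedy social golfer and Oberwolfach schedules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmand, Schröder and Vargas Koch showed that greedily removing $K_k$-factors from $K_n$ always lasts at least $\lfloor n/(k(k-1))\rfloor$ rounds. For every $k\ge3$ and all large $n$ divisible by $k$, we determine the exact minimum number of rounds. We also show that every larger number, up to the trivial upper bound, is a possible outcome. Finally, we determine the exact minimum for $C_k$-factors, closing the gap they left for the greedy Oberwolfach problem. No conjecture is assumed.

## 1. Introduction

Fix $k\ge3$, let $n=km$, and let $H$ be $K_k$ or $C_k$. A *schedule* is a family of edge-disjoint $H$-factors of $K_n$, called *rounds*. Throughout, $U$ is the union of the rounds and $G$ is its complement. A schedule is *maximal* if $G$ has no $H$-factor. The maximal schedules are exactly the possible outputs of the greedy algorithm. Let $\operatorname{Spec}(H,n)$ be the set of their sizes, and let $g(H,n)$ be its minimum.

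### Previous results

For perfect matchings, the minimum and the spectrum were treated by Cousins and Wallis [3] and by Rees and Wallis [14]. Rees, Rosa and Wallis [13] posed the spectrum problem for triangles, and Rees [12] studied it further for $6\mid n$. The case $k=3$ of Theorem 1 overlaps with their results.

For general $k$, Schmand, Schröder and Vargas Koch [15] deduced from the Hajnal–Szemerédi theorem [6] that
$$g(K_k,n)\ge\lfloor m/(k-1)\rfloor .$$
The same argument gives the ceiling. They proved equality for large $m\equiv k-1\pmod{k(k-1)}$, and characterised equality assuming the Chen–Lih–Wu conjecture. The relevant case of that conjecture is known for $k\le4$ [8], and now also for large $n$ [2]. It concerns graphs $U$ of degree $m$, so it gives further information only when $k-1$ divides $m$.

For cycles, [15] proves $g(C_k,n)\ge\lfloor(n+4)/6\rfloor$. Assuming El-Zahar's conjecture, this improves to $\lceil n/4\rceil$ for even $k$ and to $\lceil(k-1)m/4\rceil$ for odd $k$. Abbasi's theorem [1] makes these bounds unconditional for large $n$. The constructions in [15] attain them for certain $n$ when $k\not\equiv2\pmod4$, and leave a gap of one round when $k\equiv2\pmod4$.

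### New results

The answer for cliques is governed by a bin-packing problem. Let $c\ge0$ and $0\le j\le k-1$ be integers. A *$(c,j)$-packing* is obtained as follows.

1. Choose $s\ge1$ partitions of the integer $j$, with repetitions allowed.
2. Replace each part $d$ by $k-d$ *items* of size $d$.
3. Pack all the items into $s(k-1)$ bins of capacity $c$.

The packing is *loose* if some bin is not full. Call $(c,j)$ *good* if $j\le c$ or a loose $(c,j)$-packing exists.

**Theorem 1.** *Let $k\ge3$ and let $n=km$ be sufficiently large. Put*
$$r_0=\Big\lceil\frac m{k-1}\Big\rceil,\qquad c=(k-1)r_0-m,\qquad j=(-m-1)\bmod k .$$
*Then $g(K_k,n)=r_0$ if $(c,j)$ is good, and $g(K_k,n)=r_0+1$ otherwise. Moreover,*
$$\operatorname{Spec}(K_k,n)=\Big\{r\in\mathbb Z:\ g(K_k,n)\le r\le\frac{n-1}{k-1}\Big\}.$$

Thus, for large $n$, the bound of [15] is attained in exactly one of the $k(k-1)$ residue classes of $m$. In every other class the true value is larger by one or two.

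**Theorem 2.** *Let $k\ge4$ and let $n=km$ be sufficiently large.*

*(i) If $k$ is even, then $g(C_k,n)=\lceil n/4\rceil$, except that $g(C_k,n)=n/4+1$ when $k\ge6$ and $m$ is even.*

*(ii) If $k$ is odd, put $b=(k-1)m/2$. Then $g(C_k,n)=\lceil b/2\rceil+1$ if $b$ is even and $k\nmid b+1$, or if $b$ is odd and $k\mid b$. Otherwise $g(C_k,n)=\lceil b/2\rceil$.*

We do not estimate how large $n$ must be in terms of $k$.

### Deciding whether a pair is good

Goodness is decided by a finite linear program that does not involve $n$. Let $\mathcal P_j$ be the convex hull of the vectors $x\in\mathbb Z_{\ge0}^{k-1}$ with $\sum dx_d=j$. Let $\mathcal Q_c$ be the convex hull of the vectors $y\in\mathbb Z_{\ge0}^{k-1}$ with $\sum dy_d\le c$. By averaging, and conversely by clearing denominators in a rational solution, a $(c,j)$-packing exists exactly when the system
$$x\in\mathcal P_j,\qquad y\in\mathcal Q_c,\qquad (k-d)x_d=(k-1)y_d\quad(1\le d<k)\tag{1}$$
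is solvable. A loose packing exists exactly when some solution has $\sum dy_d<c$.

**Proposition 3.** *Let $\rho=j-c\ge1$. For $(c,j)$ to be good, it is sufficient that $\rho(k-1)<c(c-1)$, and necessary that $\rho(k-\rho)<c(c-1)$.*

*Proof.* For sufficiency, use the single partition $c+1+\dots+1$.

In a loose packing all parts are at most $c$, and some partition satisfies $\sum d(k-d)<c(k-1)$. If $j\ge2c$, this sum is at least $2c(k-c)\ge c(k-1)$, which is impossible. So $j<2c$, and by concavity the sum is at least $c(k-c)+\rho(k-\rho)$. ∎

Hence, for $k\le6$, the pair $(c,j)$ is good exactly when $j\le c$ or $j=c+1\ge4$. For example, for large $n$ we have $g(K_3,n)=\lceil n/6\rceil$ if $n\equiv3,6,15\pmod{18}$, and $g(K_3,n)=\lceil n/6\rceil+1$ otherwise.

## 2. Conventions and quoted results

Statements about large $n$ are proved along a hypothetical sequence of counterexamples, with $k$ fixed and $n\to\infty$. We pass to subsequences freely. In particular, bounded integer parameters may be taken to be constant.

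A graph with parts $X_1,\dots,X_t$, each of size $\Theta(n)$, is *typical* with densities $p_{\alpha\beta}$ if the following hold.

- Each density is zero or bounded away from zero.
- Uniformly over vertex sets $S$ of any fixed size, $S$ has $(1+o(1))|X_\beta|\prod_\alpha p_{\alpha\beta}^{|S\cap X_\alpha|}$ common neighbours in $X_\beta$.

A typical graph with one part and positive density is quasirandom. In particular, it has $\Omega(n^2)$ edges between any two sets of linear size, and every set of linear size contains a $K_k$.

We use the following results.

**(A)** (Keevash [7, Theorem 7.8], in the form stated in [5, Section 3].) Let $F$ be a fixed graph with parts $P_1,\dots,P_t$. Let $\Gamma$ be typical, with $p_{\alpha\beta}>0$ exactly when $F$ has a $P_\alpha P_\beta$-edge. Suppose that:

- the vector of edge counts of $\Gamma$, within and between parts, is an integer multiple of that of $F$;
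- for each vertex of $X_\alpha$, its vector of degrees into the parts is a nonnegative integer multiple of that of some vertex of $P_\alpha$.

Then, for large $n$, the graph $\Gamma$ decomposes into copies of $F$ that respect the parts.

In (B)–(E), $\gamma>0$ is fixed, and the host graph has large order $v$ divisible by the order of the graph being tiled.

**(B)** (Gan, Han and Hu [4, Theorem 2.2].) Fix $h\ge3$. If $\delta\ge(1-1/h-o(1))v$ and every set of $v/h$ vertices spans at least $\gamma v^2$ edges, then there is a $K_h$-factor.

**(C)** (Kühn and Osthus [11, Section 4].) Let $k=2\ell+1\ge5$. If $\delta\ge((\ell+1)/k-o(1))v$ and every set of $\ell v/k$ vertices spans at least $\gamma v^2$ edges, then there is a $C_k$-factor. (Their statement assumes $2k\mid v$. Otherwise, first delete one $C_k$.)

**(D)** (Abbasi [1].) If $k$ is even and $\delta\ge v/2$, then there is a $C_k$-factor.

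**(E)** Suppose $k$ is even, $\delta\ge v/2-1$, and there is no $C_k$-factor. Then some set $S$ of $v/2$ vertices has $e(S)\le\gamma v^2$ or $e(S,\overline S)\le\gamma v^2$. Indeed, without such a set the graph is a robust expander, by a lemma of Kühn, Lapinskas and Osthus [10]. By Knox and Treglown [9], it then contains every bipartite $v$-vertex graph of bounded degree and bandwidth $o(v)$.

We also use two elementary procedures.

**Gluing.** Suppose we have boundedly many sets, all of the same size $\Theta(n)$, and each element is incompatible with only $o(n)$ elements of the other sets. Then the sets can be partitioned into transversals whose elements are pairwise compatible. To see this, add one set at a time using Hall's theorem.

**Bounded greedy extension.** Call a family of vertex sets *bounded* if each set has size $O(1)$ and each vertex lies in $O(1)$ of the sets. Suppose each of $O(n)$ rounds has a small partial graph, these graphs are edge-disjoint, and their vertex sets form a bounded family. We wish to add $O(1)$ vertices to each graph, one at a time, with $\Omega(n)$ candidates at each step.

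Forbid the $O(n/C)$ vertices that have already been chosen $C$ times. Also forbid the boundedly many vertices that already occur in the round or would repeat an edge. If the constant $C$ is large, a candidate always remains. The resulting graphs are edge-disjoint, and their vertex sets again form a bounded family.

## 3. Completing partial schedules

Let $\Delta$ be the degree of $H$. In this section $r=\Theta(n)$ and $S_1,\dots,S_r$ is a bounded family. Write $\mu(x)$ for the number of these sets that contain $x$.

**Lemma 4.** *Partition $V(H)$ into $P_1,\dots,P_t$ so that every vertex of $P_\alpha$ has exactly $h_{\alpha\beta}$ neighbours in $P_\beta$. Let $\Gamma$ be typical on $X=X_1\cup\dots\cup X_t$, with $p_{\alpha\beta}>0$ exactly when $h_{\alpha\beta}>0$. Suppose that:*

- *for each $i$ there is an integer $q_i$ with $|X_\alpha\setminus S_i|=q_i|P_\alpha|$ for all $\alpha$;*
- *each $x\in X_\alpha$ has exactly $(r-\mu(x))h_{\alpha\beta}$ neighbours in $X_\beta$.*

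*Then $\Gamma$ decomposes into $H$-factors of the sets $X\setminus S_1,\dots,X\setminus S_r$.*

*Proof.* We use the standard encoding of resolvability, as in [5, 7]. Add a new independent part $\{w_1,\dots,w_r\}$, and join $w_i$ to $X\setminus S_i$. The new graph is typical. Let $F$ be $H$ together with a universal vertex, which forms its own part.

The edge counts of the new graph are $\sum q_i$ times those of $F$. The degree vectors of $x$ and $w_i$ are respectively $r-\mu(x)$ and $q_i$ times the corresponding vectors of $F$. So (A) applies. The copies of $F$ through $w_i$ give the $i$th factor. ∎

**Lemma 5.** *Let $\Gamma$ be typical on one part $X$, with all degrees $D+O(1)$, where $D\ge\Delta r+\Omega(n)$. If $k$ divides every $|X\setminus S_i|$, then $\Gamma$ contains edge-disjoint $H$-factors of the sets $X\setminus S_i$.*

*Proof.* Add further sets of size $|X|\bmod k$, keeping the family bounded, until $r=\lfloor\delta(\Gamma)/\Delta\rfloor-1$. Put
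$$f(x)=d_\Gamma(x)-\Delta(r-\mu(x)).$$
Then $1\le f(x)=O(1)$. The sum $\sum f(x)=2e(\Gamma)-\Delta\sum|X\setminus S_i|$ is even, because $\Delta k$ is even. It suffices to find $L\subseteq\Gamma$ with $d_L=f$, since Lemma 4 then applies to $\Gamma-L$.

Choose $L$ with $d_L\le f$ and with as many edges as possible. Suppose $d_L\ne f$. By parity, there are vertices $u,v$ with $d_L<f$, where $u=v$ only if $f(u)-d_L(u)\ge2$. By maximality, all their neighbours in $\Gamma-L$ have $d_L=f\ge1$. So the $L$-neighbourhoods of $N_{\Gamma-L}(u)$ and $N_{\Gamma-L}(v)$ have linear size, and there are $\Omega(n^2)$ edges between them.

This gives a walk $uxx'y'yv$ whose edges alternate between $\Gamma-L$ and $L$, and whose vertices are distinct apart from possibly $u=v$. Switching along this walk enlarges $L$, a contradiction. ∎

A *fragment* is a clique (if $H=K_k$) or a path (if $H=C_k$) with between $1$ and $k-1$ vertices.

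**Lemma 6.** *Let $\Gamma$ be a graph on $V=A\sqcup B$. Suppose that:*

- *$\Gamma[B]$ satisfies the typicality and degree hypotheses of Lemma 5;*
- *any $k$ vertices have $\Omega(n)$ common neighbours in $B$;*
- *$Z_1,\dots,Z_r$ is a bounded family of possibly empty sets, with $k\mid|V\setminus Z_i|$;*
- *$F_1,\dots,F_r\subseteq\Gamma[A]$ are edge-disjoint, $F_i$ has vertex set $A\setminus Z_i$, and its components are copies of $H$ or fragments;*
- *the sets of vertices covered by fragments of $F_1,\dots,F_r$ form a bounded family.*

*Then the $F_i$ extend, within $\Gamma$, to edge-disjoint $H$-factors of the sets $V\setminus Z_i$.*

*Proof.* By bounded greedy extension, complete each fragment of $F_i$ to a copy of $H$ using vertices of $B\setminus Z_i$. Let $S_i$ consist of these vertices together with $Z_i\cap B$. Then $k$ divides $|B\setminus S_i|$. The edges just used form a graph of bounded degree. Delete them and apply Lemma 5 in $B$. ∎

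## 4. Theorem 1: constructions

If $U$ contains a $K_{m+1}$, the schedule is maximal. This is because each of the $m$ cliques of a further round could contain at most one of its vertices. The same obstruction is used in [15]. Our first task is to create it in as few rounds as possible.

**Lemma 7.** *Let $a=\Theta(n)$, let $0\le c=(k-1)r-(a-1)=O(1)$, and let $j=(-a)\bmod k$. If $(c,j)$ is good, then $K_a$ decomposes into $r$ spanning subgraphs, each a disjoint union of cliques of order at most $k$. Moreover, their sets of vertices covered by fragments form a bounded family.*

*Proof.* Regard the $a$ vertices as bins of capacity $c$. A number $d\in\{1,\dots,k-1\}$ will represent a fragment of order $k-d$, and it contributes $k-d$ items of size $d$. Its *volume* is $d(k-d)$.

*Step 1. We give each round a bounded list of such numbers, with sum $j$ modulo $k$, so that the items fill all bins exactly. Each item size that is used will be used unboundedly often.*

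Suppose first that $c\le1$. Then $j\le c$ by Proposition 3.

- If $c=0$, use empty lists.
- If $c=j=1$, then $a=(k-1)r$. Give every round the list $(1)$.
- If $c=1$ and $j=0$, then $k\mid r$. Give $r/k$ of the rounds a list of $k$ ones.

Now let $c\ge2$. Then a loose packing exists: when $j\le c$, use a single partition with at most one part. Say the packing has $s$ partitions. Use $\lfloor(r-n^{2/3})/s\rfloor$ copies of it, which leaves $\Theta(n^{2/3})$ bins empty. Give each remaining round a list of $j$ ones.

Let $W$ be $ca$ minus the total volume so far. By looseness, $W=\Omega(n)$. Modulo $2$ we have $d(k-d)\equiv(k-1)d$ and $ca\equiv(k-1)ra$. Since $k\mid a+j$, it follows that
$$W\equiv(k-1)r(a+j)\equiv0\pmod2.$$

So we can choose $u=\sqrt n+O(1)$ with $k(k-1)\mid W+2u$. In each of $u$ rounds, append a two and $k-2$ ones to the list. Each such addition has sum $k$ and volume $k(k-1)-2$. Put the new items of size two into empty bins.

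The volume still missing is a positive multiple of $k(k-1)$. Supply it by appending groups of $k$ ones, spread evenly over the rounds. Finally place all the unit items. They fill the bins exactly.

*Step 2. We make the fragments disjoint.*

Form the bipartite multigraph in which each item is an edge from its round to its bin. It has bounded degree. If an item lies on a $2$-cycle, exchange its bin with that of an item of the same size at distance more than $10$. Such an item exists by Step 1, and the exchange reduces the number of $2$-cycles. Once there are no $2$-cycles, the same exchange removes $4$-cycles without creating any cycle of length at most $4$.

Now the items of each round lie in distinct bins, and any two rounds share at most one bin. For each list entry $d$, place a clique on the $k-d$ bins that hold its items. These fragments are edge-disjoint, and they are vertex-disjoint within each round.

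*Step 3. We complete the decomposition.*

Let $S_i$ be the set covered by the fragments of round $i$. Then $|S_i|\equiv-j\equiv a\pmod k$. After the edges of all fragments are deleted, a vertex $x$ has degree
$$a-1-\big((k-1)\mu(x)-c\big)=(k-1)(r-\mu(x)).$$
Apply Lemma 4 with one part. ∎

We now construct a maximal schedule of each size $r$ claimed in Theorem 1. We may assume that $(k-1)r/n\to\lambda\in[1/k,1]$.

**Case $\lambda<1/2$.** If $r=r_0$ and $(c,j)$ is good, take $a=m+1$. If $r>r_0$, let $a$ be the largest multiple of $k$ not exceeding $(k-1)r+1$. Then $a\ge m+1$, and the pair in Lemma 7 is good because its second entry is $0$.

In both situations, Lemma 7 decomposes the complete graph on a set $A$ of size $a$. Since $n-a\ge(k-1)r+\Omega(n)$, Lemma 6 with $\Gamma=K_n$ extends this decomposition to a schedule. The schedule is maximal because $A$ is a clique of $U$.

**Case $\lambda=1$.** Put $d=n-1-(k-1)r=o(n)$. As $nd$ is even, there is a symmetric subset of $\mathbb Z_n$ of size $d$ inside the interval $(n/3,2n/3)$. Its Cayley graph $G$ is $d$-regular and triangle-free. By Lemma 4, the graph $K_n-G$ decomposes into $r$ rounds.

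**Case $1/2\le\lambda<1$.** Write $r=r_1+r_2$, choosing $r_1\in\{r_0+1,\dots,r_0+k-1\}$ so that
$$q=\frac{m-r_2}{k-1}$$
is an integer. Note that $r_2/m\to(\lambda k-1)/(k-1)\in(0,1)$. Partition the vertices into $A$ and $B$, with $|A|=m$.

We first build $r_2$ rounds in which every clique has exactly one vertex in $A$. Identify $A$ with $\mathbb Z_m$ and split $B$ into $k-1$ copies of $\mathbb Z_m$. Join $A$ to each copy using a random set of $r_2$ differences, chosen independently for each copy. On $B$, independently place a random circulant graph of degree $(k-2)r_2$. This degree is feasible, since $|B|$ is even whenever it is odd. Call the resulting graph $U_2$ and its complement $\Gamma_0$.

Both graphs can be taken to be typical with parts $A,B$. To see this, first select differences independently with the appropriate probabilities, in opposite pairs for the circulant. A bounded vertex set then has the right expected number of common neighbours in each part, up to $O(1)$. Each random choice changes this number by $O(1)$, so the bounded differences inequality and a union bound apply. Finally, correct the sizes of the difference sets by $o(n)$ changes.

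Lemma 4, with $K_k$ split into parts of sizes $1$ and $k-1$, decomposes $U_2$ into $r_2$ rounds.

Fix $z\in B$. Since $(k-1)r_1-m\ge k-1\ge j$, Lemma 7 decomposes the complete graph on $A\cup\{z\}$ into $r_1$ classes. In all but $O(1)$ of the classes, $z$ lies in a clique of order $k$. Since $q\le r_1-\Omega(n)$, we can *keep* $q$ of these cliques. Relabel $A$ in this decomposition so that the kept cliques cover exactly the $m-r_2$ neighbours of $z$ in $A$ in the graph $\Gamma_0$.

In each of the other classes, remove $z$ from its clique and put it in a new $K_k$ of $\Gamma_0[B]$. Choose these new cliques greedily, disjoint apart from $z$. This is possible by quasirandomness: they use $r_2+O(1)$ neighbours of $z$, whereas $z$ has $r_2+(k-1)(m-r_2)-1$ neighbours in $\Gamma_0[B]$.

Let $Z_i\cup\{z\}$ be the clique that now contains $z$ in class $i$. The sets $Z_i$ are pairwise disjoint. Obtain $\Gamma$ from $\Gamma_0$ by deleting $z$ and all edges inside the sets $Z_i$. Its degrees within $B\setminus\{z\}$ are
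$$m+(k-2)(m-r_2)+O(1)\ \ge\ (k-1)r_1+\Omega(n).$$
The fragments created by removing $z$ are pairwise disjoint, so the fragment family is still bounded. Apply Lemma 6 to the classes restricted to $A\setminus Z_i$, and then restore the cliques $Z_i\cup\{z\}$.

This gives $r_1$ further rounds. All pairs in $A\cup\{z\}$ are now used, so the schedule is maximal.

## 5. Theorem 1: the lower bound

If $r<r_0$, then $U$ has degree at most $m-1$, and $G$ has a $K_k$-factor by the Hajnal–Szemerédi theorem. It remains to show that a maximal schedule with $r_0$ rounds forces $(c,j)$ to be good.

**Lemma 8.** *Let $b=\Theta(n)$ and $|A|=b+t$, where $0<t=o(n)$. Suppose $G[A]$ has no matching of size $t$. Then, for some $u\ge0$, there is a set $A^*$ of size $b+1+u$ such that $G[A^*]$ has at most $3u$ non-isolated vertices. Moreover, the degree of $U$ is at least $b+u$.*

*Proof.* By the Tutte–Berge formula, some $S\subseteq A$ satisfies
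$$|S|+\sum_C\lfloor|C|/2\rfloor\le t-1,$$
where $C$ runs over the components of $G[A\setminus S]$. Take $A^*=A\setminus S$ and $u=t-1-|S|$. Each nontrivial component has $|C|\le3\lfloor|C|/2\rfloor$, which proves the first claim. Since $u=o(n)$, some vertex of $G[A^*]$ is isolated, which proves the second. ∎

The next proof follows the usual stability method for tilings; compare [4, 11]. Call a vertex set *sparse* if it spans $o(n^2)$ edges of $G$.

**Lemma 9.** *In a maximal $K_k$-schedule with $r_0$ rounds, some set $A$ satisfies the hypotheses of Lemma 8 with $b=m$.*

*Proof.* The graph $U$ is regular of degree $m+O(1)$. Choose a subsequence and disjoint sparse sets $S_1,\dots,S_s$, each of size $m+o(n)$, with $s\ge0$ as large as possible. Put $h=k-s$. By regularity, only $o(n^2)$ edges of $U$ leave each $S_i$.

Let $A_i$ be the set of vertices with at most $m/10$ $G$-neighbours in $S_i$. The degree of $U$ forces these sets to be disjoint, and $|A_i\triangle S_i|=o(n)$. Let $B=A_0$ be the set of remaining vertices, so that $|B|=hm+o(n)$. Then:

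- **(a)** for $i\ge1$, each vertex of $A_i$ has at most $m/5$ $U$-neighbours outside $A_i$;
- **(b)** each vertex of $B$ has at least $m/20$ $G$-neighbours in each $A_i$ with $i\ge1$;
- **(c)** every subset of $B$ of size at least $m-o(n)$ spans $\Omega(n^2)$ edges of $G$, by the choice of $s$.

Only $o(n^2)$ edges of $U$ join different parts. So all but $o(n)$ vertices are *normal*, meaning that they have $o(n)$ $U$-neighbours outside their own part.

Put $t_i=|A_i|-m$ for $i\ge1$, and $t_0=|B|-hm$. These numbers are $o(n)$ and sum to zero. Suppose that $G[A_i]$ has a matching of size $t_i$ whenever $i\ge1$ and $t_i>0$. We construct a $K_k$-factor of $G$, which is a contradiction.

*Seeds.* Call the edges of these matchings *seeds*. If $t_0>0$, also take $t_0$ disjoint copies of $K_{h+1}$ in $G[B]$ as seeds. For $h=0$ these are just the vertices of $B$. For $h\ge1$, build each one from unused normal vertices. Choose $h-1$ pairwise adjacent vertices greedily. They have at least $m-o(n)$ available common neighbours in $B$, and these span an edge by (c).

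*Balancing.* Call a $K_k$ *balanced* if it has $h$ vertices in $B$ and one in every other part. Assign each seed to a part with $t_i<0$, so that this part receives exactly $-t_i$ seeds. Extend each seed to a $K_k$ that, compared with a balanced one, has one more vertex in the part containing the seed and one fewer in the assigned part. Extend every abnormal vertex outside the seeds to a balanced $K_k$.

These $o(n)$ cliques can be built disjointly by adding unused normal vertices one at a time.

- When we choose a vertex of $A_i$ with $i\ge1$, the current clique has no vertex in $A_i$. By (a), (b) and normality, there are $\Omega(n)$ candidates.
- When we choose a vertex of $B$, the current clique has at most $h-1$ vertices in $B$. So there are at least $hm-(h-1)m-2m/5-o(n)$ candidates.

Delete these cliques. The remaining vertices are all normal. They form sets $A'_1,\dots,A'_s$ of a common size $m'=m-o(n)$, and a set $B'$ of size $hm'$.

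*Tiling $B'$.* We claim that $G[B']$ has a $K_h$-factor if $h\ge1$. This is trivial for $h=1$. For $h\ge3$ it follows from (B) and (c).

Let $h=2$, so that $\delta(G[B'])\ge m-o(n)$. If there is no perfect matching, Tutte's theorem gives a set $S$ whose removal leaves at least $|S|+2$ components. Choosing one vertex from each component gives an independent set, so (c) yields $|S|\le m-\Omega(n)$. Every component therefore has linear size. Hence $|S|=O(1)$, and every component has size at least $m-o(n)$.

Take two components $X$ and $Y$. All $XY$-pairs are edges of $U$, so only $o(n^2)$ other edges of $U$ meet $X\cup Y$. Since $k\ge3$, every clique of the schedule that contains an $XY$-edge also contains one of these other edges. The cliques are edge-disjoint, so $|X||Y|=o(n^2)$. This is a contradiction, and the claim follows.

Gluing the cliques of the $K_h$-factor, if any, to $A'_1,\dots,A'_s$ completes a $K_k$-factor of $G$. ∎

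**Completion of the proof of Theorem 1.** Consider a maximal schedule with $r_0$ rounds. We may assume $j>c$. Lemmas 8 and 9 give a set $A^*$ of size $m+1+u$, with $0\le u\le c$. Put $c'=c-u$ and $j'=j-u\ge1$.

Whenever a clique of the schedule meets $A^*$ in $k-d$ vertices, where $1\le d<k$, put an item of size $d$ on each of those vertices. The load of a vertex is then its number of $U$-neighbours outside $A^*$. This equals $c'$, except at no more than $3u$ vertices, where it is $O(1)$.

In each round, the numbers $d$ sum to $j'$ modulo $k$. We turn them into a partition of $j'$ without increasing any load. Keep a maximal sublist with sum at most $j'$, and write this sum as $j'-w$. If $w>0$, all the other entries exceed $w$. Their number of items is congruent to $-w$ modulo $k$, so it is at least $k-w$. Shrink $k-w$ of these items to size $w$, and add the part $w$. Discard all remaining items of the entries that were not kept.

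*Suppose $u=0$.* We have packed the items of $r_0$ partitions of $j$ into $m+1$ bins of capacity $c$. This is impossible for $c=0$. It is also impossible for $c=1$, since there would be $r_0j(k-1)\ge2(m+1)$ items. So $c\ge2$. As $r_0(k-1)=m+c$, adding $c-1$ empty bins gives a loose $(c,j)$-packing.

*Suppose $u\ge1$.* Let $x_d$ be the average number of parts equal to $d$ per round, and let $y_d=(k-d)x_d/(k-1)$. Then $x\in\mathcal P_{j'}$. Since $r_0(k-1)=|A^*|+O(1)$, the vector $y$ is within $O(1/n)$ of $\mathcal Q_{c'}$. By compactness, (1) is solvable for $(c',j')$. So a $(c',j')$-packing exists.

It now suffices to show that, for $1\le j'\le k-2$, any $(c',j')$-packing yields a loose $(c'+1,j'+1)$-packing. We can then apply this $u$ times.

Take $k$ copies of the packing, and let $s$ be the total number of partitions. Items of equal size are interchangeable, so we may assume that the $k-d$ items of some part $d$ lie in distinct bins. Increase every capacity by one. Replace that part by $d+1$, deleting one of its items and enlarging the others. Add a part $1$ to every other partition.

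The volume grows by $(s-1)(k-1)+k-2d-1$, while the total capacity grows by $s(k-1)$. So the new unit items fit, and some bin is not full. ∎

## 6. Theorem 2: odd cycles

Let $k=2\ell+1\ge5$, $b=\ell m$ and $a=b+1$.

### Construction

Let $r$ be the value stated in the theorem, and put $c=2r-b\in\{0,1,2,3\}$. Note that $ca$ is even. We distribute $ca/2$ paths among the $r$ rounds, so that the orders of the paths in each round sum to $a$ modulo $k$. Every residue is a sum of two numbers from $\{2,\dots,k-1\}$, and also a sum of three such numbers. So we can proceed as follows.

- If $c=0$, then $k\mid a$, and we use no paths.
- If $c=1$, there are $r$ paths and $a\not\equiv1\pmod k$. If $k\nmid a$, give each round one path. Otherwise give each round zero, two or three.
- If $c=2$, there are $2r-1$ paths and $k\nmid a$. Give one round a single path of order $a\bmod k$, and give every other round two.
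- If $c=3$, there are $3r-3$ paths. Give each round two or three.

All orders lie in $\{2,\dots,k-1\}$, except possibly for one path of order $1$ when $c=2$.

Take a $c$-regular graph $J$ on a set $A$ of size $a$. It is simple, except that it has one loop if there is a path of order $1$. Assign the edges of $J$ to the paths as their pairs of ends, so that paths in the same round receive disjoint edges. Conflicts can be removed by exchanges, since each edge meets only $O(1)$ others. Choose the inner vertices of the paths in $A$ by bounded greedy extension, avoiding the edges of $J$.

A vertex on $\mu$ paths has $b-(2\mu-c)=2(r-\mu)$ unused edges in $A$. So Lemma 4 completes the paths, using $k$-cycles, to a decomposition of $K_A$ into $r$ spanning subgraphs. Since $n-a=2r+m+O(1)$, Lemma 6 extends these to a schedule.

The set $A$ is independent in $G$, and $m$ cycles of length $k$ can cover at most $\ell m<a$ of its vertices. So the schedule is maximal.

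### Lower bound

Consider a maximal schedule with $r\le\lceil b/2\rceil$ rounds. Then $\delta(G)\ge(\ell+1)m-2$, so (C) gives a sparse set $S$ of size $b+o(n)$. It follows that $2r=b+o(n)$, and that only $o(n^2)$ edges of $U$ leave $S$.

Let $A$ be the set of vertices with at most $m/10$ $G$-neighbours in $S$, and let $B$ be its complement. As in Lemma 9, we have $|A|=b+t$ with $t=o(n)$, and every vertex has $\Omega(n)$ $G$-neighbours on the other side. All but $o(n)$ vertices are *normal*, meaning adjacent in $G$ to all but $o(n)$ vertices on the other side. By regularity, each normal vertex of $B$ has $m+o(n)$ $G$-neighbours in $B$.

Suppose that $t\le0$, or that $G[A]$ has a matching of size $t$. Choose disjoint $k$-cycles in $G$ as follows. Here a path is *alternating* if all its edges join $A$ to $B$.

1. If $t>0$, close each matching edge by an alternating path of length $k-1$. Each such cycle has $\ell+1$ vertices in $A$.
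2. If $t<0$, take $-t$ paths on four normal vertices of $B$, and close each by an alternating path of length $k-3$. Each such cycle has $\ell-1$ vertices in $A$.
3. Give each remaining abnormal vertex two normal neighbours on the other side. Complete this to a cycle with one edge inside $B$ and none inside $A$. Each such cycle has $\ell$ vertices in $A$.

All added vertices can be chosen greedily among the normal ones. At each choice, at most one required adjacency is to an abnormal vertex or lies inside $B$, and it leaves $\Omega(n)$ candidates. Any other required adjacency excludes only $o(n)$ candidates.

The remaining sets $A'$ and $B'$ have sizes $\ell m'$ and $(\ell+1)m'$, where $m'=m-o(n)$. All degrees in $G[B']$ are $m+o(n)$. By Vizing's theorem, $G[B']$ has a matching with $(1/2-o(1))|B'|>m'$ edges. Take $m'$ of these edges. Split $A'$ into $\ell$ layers and the rest of $B'$ into $\ell-1$ layers, each of size $m'$. Gluing gives a $C_k$-factor of $G$, a contradiction.

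So Lemma 8 applies. It gives a set $A^*$ of size $b+1+u$ with $b+u\le2r$. In particular, $r=\lceil b/2\rceil$. It remains to exclude the two exceptional cases of the theorem.

If $b$ is even, then $u=0$ and $A^*$ is a component of $U$. Hence $k\mid b+1$.

Now suppose that $b$ is odd and $k\mid b$. Then $u\le1$.

- If $u=1$, only $O(1)$ edges of $U$ leave $A^*$. Some round has no such edge, so $k\mid b+2$. This is a contradiction.
- If $u=0$, exactly one edge of $U$ leaves $A^*$ at each of its $2r$ vertices. Since $k\nmid|A^*|$, every round has at least two leaving edges, and hence exactly two. So each round induces on $A^*$ some $k$-cycles and a single path. The order of this path is less than $k$ and congruent to $1$ modulo $k$. It is therefore one vertex with two leaving edges, again a contradiction.

This proves Theorem 2(ii). ∎

## 7. Theorem 2: even cycles

Let $k$ be even and put $N=n/2$. Given a partition of the vertices into $X$ and $Y$, call a path or cycle *alternating* if all its edges join $X$ to $Y$.

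### Construction

Let $r$ be the value stated in the theorem.

First exclude the case where $k=4$ and $m$ is even. Put $t=2r-N\in\{0,1,2\}$. If $m$ is odd, then $N\equiv k/2\pmod k$ and $t\le1$. If $m$ is even, then $k\mid N$ and $t=2$. In both cases $k\nmid N+t$.

Let $X=\mathbb Z_{2r}$, so that $|X|=N+t$, and let $|Y|=N-t$. Give round $i$ the first $t$ of the two paths
$$(2i-1,\,2i,\,2i+1),\qquad(2i+5,\,2i+8,\,2i+11).$$
Over all rounds, these paths decompose a $2t$-regular graph on $X$. By bounded greedy extension, close each path to a $k$-cycle using an alternating path.

Each round now has $N-tk/2$ uncovered vertices on each side, and this is a multiple of $k/2$. Every vertex lying on $\mu$ of the cycles has $2(r-\mu)$ unused $XY$-edges. Lemma 4, applied with the bipartition of $C_k$, completes the schedule. Then $G$ has no $XY$-edges. Since $k\nmid|X|$, the schedule is maximal.

Now let $k=4$ and let $m$ be even, so that $2r=N$. Take $X=\{0,\dots,N\}$ and $|Y|=N-1$. Reserve a perfect matching $M$ between $\{1,\dots,N-1\}$ and $Y$. Give round $i$ the path $(2i-2,2i-1,2i)$. Close it with a vertex of $Y$ by bounded greedy extension, avoiding the edges of $M$.

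Each round has $N-2$ uncovered vertices on each side. A vertex on $\mu$ of the cycles has $2(r-\mu)$ unused $XY$-edges outside $M$. So Lemma 4 gives a schedule in which the $XY$-edges of $G$ are exactly those of $M$. Every $4$-cycle of $G$ then meets $X$ in an even number of vertices. As $|X|$ is odd, the schedule is maximal.

### Lower bound

By (D), we have $g(C_k,n)\ge\lceil n/4\rceil$. It remains to prove that, if $k\ge6$ and $k\mid N$, every $(N-1)$-regular graph $G$ on $2N$ vertices has a $C_k$-factor. By (E), we may assume that some set $S$ of size $N$ falls under one of the following two cases.

**Case 1: $e(S)=o(n^2)$.** By regularity, all but $o(n^2)$ pairs between $S$ and $\overline S$ are edges. Moving $o(n)$ vertices gives a partition $X,Y$ with $|X|\ge|Y|$ in which every vertex has at least $N/3$ neighbours on the other side. While $|X|>N$ and some vertex of $X$ has more than $N/10$ neighbours in $X$, move that vertex to $Y$.

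We end with $|X|=N+t$, where $0\le t=o(n)$. Every vertex has $\Omega(n)$ neighbours on the other side. All but $o(n)$ vertices are *normal*, meaning adjacent to all but $o(n)$ vertices on the other side.

If $t>0$, then $G[X]$ has maximum degree at most $N/10$. By regularity, $e(X)-e(Y)=t(N-1)$. It follows that $G[X]$ contains $t$ disjoint paths on three vertices. Otherwise, deleting a maximal family of such paths would leave a matching, and we would have
$$e(X)\le3tN/10+|X|/2<t(N-1).$$

Close each of these $t$ paths by an alternating path of length $k-2$ through normal vertices. Cover the remaining abnormal vertices by disjoint alternating $k$-cycles. The two sides that remain have equal size and consist of normal vertices. Split each into $k/2$ equal layers and glue.

**Case 2: $e(S,\overline S)=o(n^2)$.** Moving $o(n)$ vertices gives a partition $X,Y$ in which every vertex has at least $N/3$ neighbours on its own side. All but $o(n)$ vertices are *normal*, which now means adjacent to all but $o(n)$ vertices on their own side. Write $|X|=N+t$, where $0\le t=o(n)$.

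It suffices to find $o(n)$ disjoint $k$-cycles whose total number of vertices in $X$ is congruent to $t$ modulo $k$. After deleting them, both sides have size divisible by $k$. Within each side, we can then cover the abnormal vertices greedily and finish by gluing.

Each vertex of $Y$ has at least $t$ neighbours in $X$. Greedily choose up to $t$ disjoint paths $yxy'$, with $x\in X$ and with $y,y'$ normal vertices of $Y$. If we obtain $t$ paths, close them to $k$-cycles inside $Y$, and we are done.

Otherwise, each unused normal vertex of $Y$ has an unused neighbour in $X$, and no two of them share such a neighbour. So there is a matching of size $N-o(n)$ between normal vertices of $X$ and normal vertices of $Y$.

For either $i\in\{2,3\}$, we can choose two edges of this matching whose ends in $X$ are joined by a path on $i$ vertices of $X$. Their ends in $Y$ can be joined by a path on $k-i\ge3$ vertices of $Y$. This gives a $k$-cycle with exactly $i$ vertices in $X$. Boundedly many disjoint cycles of these two kinds realise any residue modulo $k$.

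This proves Theorem 2(i). ∎
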